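# Massless and partially massless fields of any spin in de Sitter universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bosonic gauge fields of four-dimensional de Sitter (dS) space carry the representations $\Pi^\pm_{s,q}$, $1\le q\le s$. We obtain a dS-invariant two-point function for all of them in one closed formula. It is an explicit differential operator acting on a Legendre polynomial in the polarizations times the conformally coupled scalar two-point function. The construction extends to every dimension $D\ge4$. On the gauge-invariant observables of global dS space, we prove that the two-point function is positive, gives the canonical commutator and yields the expected unitary representation. Propagation is confined to the light cone if and only if $D$ is even. We also prove that every invariant kernel which is exactly transverse, traceless and on shell is pure gauge. For linear gravity we obtain a fully invariant state whose two-point function has no logarithm.

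## 1 Introduction

De Sitter space models both inflation and the present accelerated expansion, and its gauge fields are more varied than those of flat space. For each integer spin $s$ there are $s$ of them. In four dimensions they are associated with the discrete series $\Pi^\pm_{s,q}$ of unitary irreducible representations (UIRs) [2]. The field with $q=s$ is massless, and the others are partially massless [3].

Pejhan, Tanhayi and Takook [1] studied $\Pi^\pm_{2,1}$ under the name of auxiliary field. They proposed an invariant transverse traceless (TT) two-point function built from that of the conformally coupled scalar,
$$\mathcal W_c=\frac1{8\pi^2(1-Z)} ,$$
where $Z$ is the invariant product of the two points. Gazeau and Pejhan [4] later gave a Gupta–Bleuler quantization of the same field.

For general spin, Higuchi [5] computed the norms of the individual modes, and null propagation in four dimensions was found in [3]. In anti-de Sitter space, massless propagators are known [6,7], and massive ones follow from a recursion with poles at the partially massless values [8].

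For the graviton, Morrison [9] constructed an invariant state. Gérard and Wrochna [10], however, found that the Euclidean vacuum fails to be positive on a six-dimensional space of Cauchy data. Their repaired state is invariant under $O(4)$ but not under the whole dS group.

Here all spins, all values of $q$ and all dimensions $D\ge4$ are treated together. In four dimensions the result is
$$\mathcal W_{s,q}=\mathcal D'_{s,q}\Big[A^s\,P_{q-1}(1-B/A)\,\mathcal W_c\Big],$$
where $P_{q-1}$ is a Legendre polynomial, $A$ and $B$ are the two elementary bi-vectors, and $\mathcal D_{s,q}$ is a product of $s-q$ second-order operators. To our knowledge this formula is new, as are the general statements proved in Section 4. One of them shows that the exact TT property required in [1] is incompatible with a nontrivial two-point function.

The paper is arranged as follows. Section 2 introduces the fields and their observables. Section 3 solves the field equation with a scalar kernel. Section 4 derives the two-point function and its properties, and Section 5 concludes. The longer calculations are in the appendices.

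## 2 de Sitter space and gauge-invariant sources

***I) de Sitter space:*** We put $D=d+1\ge4$, $H=1$ and
$$X=\{x\in\mathbb R^{1,D}:\ x\cdot x=1\},\qquad \eta=\mathrm{diag}(-1,1,\dots,1).$$
The dS group is understood to preserve the time orientation and to contain space reflections. Two points are light-like separated when $Z=x\cdot x'$ equals $1$, and time-like separated when $Z>1$.

A symmetric tensor on $X$ is written as an ambient tensor with $x\cdot\mathcal K=0$, or as the polynomial $\mathcal K(x,u)=\mathcal K_{\alpha_1\dots\alpha_s}u^{\alpha_1}\cdots u^{\alpha_s}$. For $u$ and $u'$ tangent at $x$ and $x'$, let
$$A=u\cdot u',\qquad y=u'\cdot x,\qquad z=u\cdot x',\qquad B=yz. \tag{2.1}$$
Traceless parts are understood unless traces are mentioned. Primed operators act on $x'$. We write $\langle J,\mathcal K\rangle=\int_X\bar J^{\alpha_1\dots\alpha_s}\mathcal K_{\alpha_1\dots\alpha_s}$.

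Let $\mathsf G$ be the traceless part of $u\cdot\nabla$, whose adjoint is $-\mathrm{div}$. Put $c_r=r(r+d-2)$. On tensors of rank $r$, define the formally self-adjoint operators
$$\mathsf E=-\nabla^2+r(r+d-1)+d-1, \tag{2.2}$$
$$\mathsf R(\kappa)=r(d+2r-3)\,\mathsf G\,\mathrm{div}+(\kappa-c_r)(\kappa+c_r-\mathsf E). \tag{2.3}$$
Both commute with $\mathrm{div}$ (appendix A).

The field of type $(s,q)$, $1\le q\le s$, is a traceless tensor of rank $s$ obeying
$$(\mathsf E-c_s-c_{q-1})\mathcal K=0,\qquad \mathrm{div}\,\mathcal K=0. \tag{2.4}$$
Two solutions are gauge equivalent if they differ by $\mathsf G^{s-q+1}\Lambda$, with $\Lambda$ of rank $q-1$. For $D=4$ the Casimir operator is $Q_s=2-\mathsf E$, so the type $(2,1)$ gives the equation $(Q_2+4)\mathcal K=0$ of [1]. Every solution satisfies
$$\mathsf R(\kappa)\mathcal K=(\kappa-c_s)(\kappa-c_{q-1})\mathcal K. \tag{2.5}$$

***II) Gauge-invariant sources:*** A *source* is a smooth traceless tensor $J$ of rank $s$ with compact support. We call it *admissible* if it is orthogonal to every $\mathsf G^{s-q+1}\Lambda$, that is, if
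$$\mathrm{div}^{\,s-q+1}J=0. \tag{2.6}$$
The observables are the smeared fields $\langle J,\mathcal K\rangle$ with $J$ admissible. Define
$$\mathcal D=\mathcal D_{s,q}=\prod_{j=q}^{s-1}\frac{\mathsf R(c_j)}{(c_j-c_s)(c_j-c_{q-1})},\qquad \mathcal D_{s,s}=1. \tag{2.7}$$
This is modelled on the Casimir form of the spin projectors [11]. It keeps only the factors with $j\ge q$ and has numerical denominators, so it is local.

If $J$ is admissible, then $\mathrm{div}^{\,s-q}J$ is divergenceless and of rank $q$, so $\mathsf R(c_q)$ annihilates it. Hence $\mathrm{div}^{\,s-q}\,\mathsf R(c_q)J=0$. Each further factor removes one more divergence in the same way. Together with (2.5), this gives
$$\mathrm{div}\,\mathcal DJ=0,\qquad \mathcal D\mathcal K=\mathcal K. \tag{2.8}$$
Thus $J$ and the TT source $T=\mathcal DJ$ define the same observable, and the support of $T$ lies in that of $J$.

## 3 Field equation and its solution

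Contraction with a constant ambient vector maps TT tensors to TT tensors. Also, the ambient components of a TT tensor obey $\Box\mathcal K=(\nabla^2-s)\mathcal K$, where $\Box$ is the scalar d'Alembertian (appendix A). The wave equation in (2.4) therefore says that each component is a scalar field with
$$\big(\Box-\Delta_q(d-\Delta_q)\big)\mathcal K_{\alpha_1\dots\alpha_s}=0,\qquad \Delta_q=d-2+q. \tag{3.1}$$

The Bunch–Davies function of squared mass $\Delta(d-\Delta)$ is [12]
$$G_\Delta(Z)=\frac1{(4\pi)^{D/2}}\sum_{j\ge0}\frac{\Gamma(\Delta+j)\Gamma(d-\Delta+j)}{\Gamma(D/2+j)\,j!}\,\tau^j,\qquad \tau=\frac{1+Z}2 .$$
Functions of $Z$ are continued to $\mathbb C\setminus[1,\infty)$ and evaluated at $Z-i0\,\mathrm{sgn}(x^0-x'^0)$. At $\Delta=\Delta_q$ the terms with $j\le q-2$ diverge. In the manner of the scalar tachyons of [13], we omit them:
$$w_q(Z)=\frac1{(4\pi)^{D/2}}\sum_{j\ge q-1}\frac{\Gamma(d-2+q+j)\Gamma(2-q+j)}{\Gamma(D/2+j)\,j!}\,\tau^j. \tag{3.2}$$

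TT sources do not see the omitted terms. For such a source $T$ and a constant vector $u$, the vector field $V=\partial_uT(x,u)$ is tangent and divergenceless. Hence
$$\int_X V\cdot\partial\phi=0\qquad\text{for every scalar }\phi. \tag{3.3}$$
It follows that $M(u,p)=\int_XT(x,u)(p\cdot x)^j$ is annihilated by $p\cdot\partial_u$. In the Fock norm on polynomials,
$$\|p\cdot\partial_uM\|^2=\|u\cdot\partial_pM\|^2+(s-j)\|M\|^2 .$$
Therefore
$$\int_XT_{\alpha_1\dots\alpha_s}\,x_{\beta_1}\cdots x_{\beta_j}=0\qquad(j<s). \tag{3.4}$$

Now define $\mathcal K=w_q*T$ by
$$\mathcal K_{\alpha_1\dots\alpha_s}(x)=\int_Xw_q(x\cdot x')\,T_{\alpha_1\dots\alpha_s}(x')\,dx'. \tag{3.5}$$
This tensor is smooth and traceless. Its contraction with $x$ and its divergence are proportional to $\int w_q\,x\cdot V$ and $\int Zw_q'\,x\cdot V$. Both have the form (3.3), so both vanish. Finally, $w_q$ solves (3.1) up to a polynomial of degree at most $q-2$, which drops out by (3.4). Hence (3.5) solves (2.4).

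## 4 Two-point function

We define
$$\mathcal W_{s,q}(x,x')=\mathcal D'_{s,q}\big[A^s\,w_q(Z)\big]. \tag{4.1}$$
This kernel is dS-invariant. It is a finite sum of polynomial bi-tensors times derivatives of $w_q$. Its wave front set is therefore contained in that of the Bunch–Davies function, which is the Hadamard condition in the sense used here.

For admissible $J,J'$, put $T=\mathcal DJ$ and $T'=\mathcal DJ'$. By (2.8) and (3.5),
$$\mathcal W(J,J')=\langle J,w_q*T'\rangle=\langle T,w_q*T'\rangle. \tag{4.2}$$
This form is Hermitian. It respects the field equation, since it vanishes whenever $J$ is orthogonal to all solutions. We shall prove the following for all $D\ge4$ and $1\le q\le s$.

1. *For $D=4$, the kernel (4.1) agrees on admissible sources with*
$$\boxed{\ \mathcal W_{s,q}=\mathcal D'_{s,q}\Big[A^s\,P_{q-1}(1-B/A)\,\mathcal W_c\Big].\ } \tag{4.3}$$
2. *$\mathcal W(J,J)\ge0$ for every admissible $J$. The one-particle space carries $\Pi^+_{s,q}\oplus\Pi^-_{s,q}$ for $D=4$, and the exceptional UIR $\mathcal U_{s,q-1}$ for $D>4$.*
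3. *The commutator is canonical. It is supported on light-like separations if and only if $D$ is even.*
4. *Every invariant bi-tensor distribution that solves (2.4) exactly in $x$ vanishes when smeared in $x$ with an admissible source.*

***I) Closed form in four dimensions:*** Let $\simeq$ denote equality up to a gradient at $x'$, which vanishes on TT sources. This way of discarding gauge terms follows [6]. Applying $\mathsf G'$ to $A^{s-k-1}B^kz\,f(Z)$ gives
$$(k+1)A^{s-k}B^kf\simeq-A^{s-k-1}B^{k+1}f'. \tag{4.4}$$
Put $N=q-1$ and recall that
$$P_N(1-t)=\sum_{k=0}^N\frac{(N+k)!}{(N-k)!\,k!^2}\Big(-\frac t2\Big)^k .$$
Using (4.4), we bring both $A^sw_q$ and the bracket in (4.3) to the form $\frac{(-1)^N}{N!}A^{s-N}B^Nf$. For $D=4$ the two functions $f$ are
$$\frac{2^{-N}}{16\pi^2}\sum_{j\ge0}\frac{(2N+1+j)!}{(N+1+j)!}\,\tau^j
\qquad\text{and}\qquad
\frac{2^{-N}}{16\pi^2}\sum_{k=0}^N\frac{(N+k)!}{k!}\,(1-\tau)^{k-N-1}.$$
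Their Taylor coefficients agree by Vandermonde's identity
$$\sum_{k=0}^N\binom{N+k}{k}\binom{N-k+j}{N-k}=\binom{2N+j+1}{N}.$$
This proves (4.3).

For the auxiliary field, $\mathcal D_{2,1}=\frac12\nabla^2-1-\mathsf G\,\mathrm{div}$, and (A.3) gives
$$\mathcal W_{2,1}=\Big[A^2\big(Z\partial_Z+\tfrac72\big)+AB\big(Z\partial_Z^2+3\partial_Z\big)-\tfrac14B^2\partial_Z^2\Big]\mathcal W_c .$$
Adding the gauge term $\frac14\mathsf G^2(y^2\mathcal W_c)$ turns this into
$$\frac1{8\pi^2}\left[\frac{4-3Z}{(1-Z)^2}A^2+\frac{4-2Z}{(1-Z)^3}AB\right]. \tag{4.5}$$

***II) Positivity and the one-particle space:*** The indices in (4.2) are contracted with an indefinite metric, so positivity needs proof. Let $\xi=(1,\mathbf n)$ with $\mathbf n\in S^d$, and define
$$\hat T(p)=\int_Xe^{-ip\cdot x}\,T(x)\,dx,\qquad F_\Delta(\mathbf n)=\int_0^\infty t^{\Delta-1}\,\hat T(t\xi)\,dt. \tag{4.6}$$
The function $\xi\cdot x$ has no critical point on $X$, so $\hat T(t\xi)$ decreases rapidly as $t\to\infty$. By (3.4) it is $O(t^s)$ as $t\to0$. Hence $F_\Delta$ is smooth in $\mathbf n$ and holomorphic for $\mathrm{Re}\,\Delta>-s$.

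Equation (3.3) and the condition $x\cdot T=0$ give
$$p\cdot\hat T=0,\qquad \partial_p\cdot\hat T=0. \tag{4.7}$$
In particular $\xi\cdot F_\Delta=0$. Thus $F_\Delta$ defines a traceless tensor $f_\Delta$ on $\xi^\perp/\mathbb R\xi=T_{\mathbf n}S^d$. Contractions of such tensors are computed with the positive metric of the sphere.

We use the plane-wave formula of Bros and Moschella [12]. For $\zeta$ and $\zeta'$ in the past and future tubes of the complex hyperboloid,
$$G_\Delta(\zeta\cdot\zeta')=\frac{\Gamma(\Delta)\Gamma(d-\Delta)}{2(2\pi)^D}\int_{S^d}(-i\xi\cdot\zeta)^{-\Delta}(i\xi\cdot\zeta')^{\Delta-d}\,d\mathbf n .$$
Smear this with $\bar T$ and $T'$ for $0<\Delta<d$, and continue to $\Delta=\Delta_q$. The poles on the left are removed by (3.4). The right side is regular because $d-\Delta_q=2-q>-s$. The result is
$$\mathcal W(J,J')=\frac1{2(2\pi)^D}\int_{S^d}\overline{f_{\Delta_q}}\cdot f'_{2-q}, \tag{4.8}$$
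where $f'$ is built from $T'$.

Under $O(D)$, the traceless tensors of rank $s$ on $S^d$ decompose into the multiplets $[\ell,m]$ with $0\le m\le s\le\ell$, each occurring once [5]. Appendix B shows that the corresponding components obey
$$f^{\ell m}_{\Delta_q}=\lambda_{\ell m}\,f^{\ell m}_{2-q},\qquad 
\lambda_{\ell m}=\frac{\Gamma(\ell+d-2+q)}{\Gamma(\ell+2-q)}\prod_{i=m}^{s-1}\frac{i+1-q}{i+d-3+q}. \tag{4.9}$$
Up to normalization, these are the eigenvalues of the standard intertwining operator [14]. They vanish for $m<q$ and are positive for $m\ge q$. Hence
$$\mathcal W(J,J)=\frac1{2(2\pi)^D}\sum_{\ell\ge s}\ \sum_{m=q}^s\lambda_{\ell m}^{-1}\,\big\|f^{\ell m}_{\Delta_q}\big\|^2\ \ge0. \tag{4.10}$$

Next we show that this form is not zero. Take $x_0\in X$ and complex tangent vectors $a,b$ at $x_0$ that span a totally null plane. Consider the functional
$$C[\mathcal K]=\mathcal K\big(x,\ b\,(a\cdot\partial)-a\,(b\cdot\partial)\big)\big|_{x=x_0}, \tag{4.11}$$
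where the derivatives act on $\mathcal K$. It is a component of the generalized Weyl tensor.

The operators $a\cdot\partial$ and $b\cdot\partial$ preserve the ideal generated by $x^2-1$, $a\cdot x$ and $b\cdot x$, and this ideal vanishes at $x_0$. So $C$ does not depend on the extension of $\mathcal K$ off $X$, and it annihilates multiples of $u\cdot x$. It also annihilates multiples of $u^2$ and all gradients. Thus $C$ is a TT distribution.

Averaging $C$ smoothly over a small neighbourhood of the identity in the group gives a TT source. Where $\xi\cdot x_0\ne0$, its transform $F_{\Delta_q}$ approximates a nonzero multiple of $[(a\cdot\xi)b-(b\cdot\xi)a]^{\otimes s}$. The vector in brackets is generically nonzero. It is orthogonal to $x_0$, so it is not parallel to $\xi$. Hence $f_{\Delta_q}\neq0$.

By (4.6), the map $J\mapsto f_{\Delta_q}$ is equivariant, with values in the traceless tensors of conformal weight $\Delta_q$ on $S^d$. We use one known fact about this representation [2,14,15]. Its multiplets with $m\ge q$ form an invariant subspace $\mathcal U_{s,q-1}$, which is irreducible for $D>4$. For $D=4$ it is the sum of $\Pi^+_{s,q}$ and $\Pi^-_{s,q}$, which reflections exchange.

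The range of our map is a nonzero invariant subspace of $\mathcal U_{s,q-1}$, so it is dense. With (4.10), this proves statement 2.

***III) Commutator and light-cone propagation:*** Let $G_{\rm ret}$ and $G_{\rm adv}$ be the Green operators of $\mathsf E-c_s-c_{q-1}$. They commute with $\mathrm{div}$. On TT sources they therefore act componentwise as the scalar Green operators of (3.1).

The polynomial omitted in (3.2) does not contribute to the scalar commutator, and that commutator is continuous in the mass. For real admissible sources we obtain
$$\mathcal W(J,J')-\mathcal W(J',J)=-i\,\langle T,(G_{\rm ret}-G_{\rm adv})T'\rangle. \tag{4.12}$$
This is the canonical (Peierls) commutator, since $G_{\rm ret}T'$ is the response of the field to the source $T'$.

Differentiating (3.2) and applying Euler's transformation gives
$$w_q^{(q-1)}\ \propto\ (1-\tau)^{2-q-D/2}\;{}_2F_1\Big(\tfrac D2+q-2,\ 3-q-\tfrac D2;\ \tfrac D2+q-1;\ \tau\Big). \tag{4.13}$$
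By Gauss's formula, the last factor is finite and nonzero at $\tau=1$.

For even $D$ the series terminates, so (4.13) is rational. The jump of $w_q$ across $Z>1$ is then a polynomial of degree at most $q-2$ (zero for $q=1$). Suppose that $Z\ne1$ on the product of the two supports. Split each source among the connected components of a small neighbourhood of its support. Each piece is TT, and on each pair of components the commutator kernel is a single such polynomial. By (3.4) the commutator vanishes.

For odd $D$, take time-like separated points $x_0,x_0'$. Their common orthogonal complement is Euclidean, of dimension $D-1\ge4$. We can choose $a,b$ in its complexification, orthonormal for the Hermitian product, and use them in (4.11) at both points.

On the two null planes, $Z=Z_0+\alpha_1\alpha_1'+\alpha_2\alpha_2'$ in linear coordinates. The operator $\partial_{\alpha}\cdot\partial_{\alpha'}$ sends $(\alpha\cdot\alpha')^j$ to $j(j+1)(\alpha\cdot\alpha')^{j-1}$. Hence
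$$\mathcal W(C,C')=(\partial_{\alpha}\cdot\partial_{\alpha'})^s\,w_q\big|_{\alpha=\alpha'=0}=(s+1)!\;w_q^{(s)}(Z_0).$$
By (4.13) this function has a half-integer power singularity at $Z_0=1$, so its jump is nonzero for $Z_0$ slightly above $1$. The tail survives a small smoothing of $C$ and $C'$. This proves statement 3.

***IV) Exactly transverse kernels:*** Statement 4 is proved in appendix C. It is a dS counterpart of Strocchi's theorem for the Maxwell potential [16]. An invariant, TT and on-shell kernel, as required in [1], gives zero for all gauge-invariant correlations. A nontrivial invariant kernel can satisfy (2.4) only up to gauge terms, as (4.1) does.

***V) Linear gravity:*** In linearized Einstein gravity, the observables are given by all conserved symmetric tensors of compact support, traceless or not. For $D=4$, appendix D shows that $\mathcal W_{2,2}$ extends to them as
$$\mathcal W_{\rm grav}=\Big[A(ZA-B)-u'^2z^2+\big(\tfrac12-Z\big)u^2u'^2\Big]\,\mathcal W_c , \tag{4.14}$$
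where traces are now retained. This kernel respects the linearized Einstein equation, is positive, and has the canonical commutator, supported on the light cone. It therefore defines a quasi-free Hadamard state on global dS space, invariant under the whole dS group.

The six-dimensional space of [10] has no counterpart in (4.10). For $s=2$, every multiplet there has $\ell\ge2$ and dimension greater than six.

## 5 Conclusion

The conformally coupled scalar determines the two-point function of every representation $\Pi^\pm_{s,q}$ with integer $1\le q\le s$, through (4.3). The auxiliary field and the graviton are given explicitly by (4.5) and (4.14). In every dimension $D\ge4$ the resulting state is invariant and positive.

One property explains both the absence of infrared divergences and, in even dimensions, the absence of tails. Every observable can be represented by a source whose first $s$ moments vanish.

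We have defined the fields by the system (2.4). The comparison with Lagrangians containing auxiliary fields, and the case of half-integer spin, are not treated here.

## Appendix A. Some useful relations

For a constant vector $e$,
$$\nabla_\mu\nabla_\nu(e\cdot x)=-g_{\mu\nu}\,e\cdot x. \tag{A.1}$$
Hence $\nabla^\mu\big(\mathcal K_{\mu\nu\dots}\nabla^\nu(e\cdot x)\big)=0$ for TT $\mathcal K$. When $\Box$ is applied to $\mathcal K(x,\nabla(e\cdot x))$, the cross terms are a divergence and a trace. What remains is $(\nabla^2-s)\mathcal K$.

On traceless tensors of rank $r$,
$$\mathsf G=u\cdot\nabla-\frac{r}{d+2r-1}\,u^2\,\mathrm{div}.$$
Commuting covariant derivatives gives $\mathrm{div}\,\nabla^2=(\nabla^2+d+2r-2)\,\mathrm{div}$, so $\mathsf E$ commutes with $\mathrm{div}$. It also gives
$$(r+1)\,\mathrm{div}\,\mathsf G=c_r+c_{r+1}-\mathsf E+r\,\frac{d+2r-3}{d+2r-1}\,\mathsf G\,\mathrm{div}. \tag{A.2}$$
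Take the divergence of (2.3) in rank $r+1$, and use (A.2) with $c_{r+1}-c_r=d+2r-1$. The result is $\mathrm{div}\,\mathsf R(\kappa)=\mathsf R(\kappa)\,\mathrm{div}$.

For $D=4$ and $k=w(Z)A^2$, with traces retained, (A.1) gives
$$\begin{gathered}\mathrm{tr}\,k=w\,(u'^2-y^2),\qquad \mathrm{div}\,k=-(Zw'+5w)\,yA,\\ \nabla^2k=(\Box w-2w)A^2-4w'AB+2wy^2u^2,\end{gathered} \tag{A.3}$$
where $\Box w=(1-Z^2)w''-4Zw'$.

## Appendix B. Some details on equation (4.9)

Let $\Psi(p,u)$ be a symmetric tensor of rank $s$, smooth for $p^0>0$ and homogeneous of degree $\Delta-d$ in $p$. Put
$$[\Psi]=\int 2\,\delta(p^2)\,\theta(p^0)\ \hat T(p)\cdot\Psi(p)\ d^{D+1}p .$$
The measure is $t^{d-1}dt\,d\mathbf n$ at $p=t\xi$. By (4.7), $\hat T\,\delta(p^2)$ is divergenceless, so $[u\cdot\partial_p\,\Xi]=0$ for any $\Xi$ of the appropriate degree. The boundary term at $t=0$ is $O(t^{\Delta+s})$ and vanishes for $\Delta>-s$.

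Let $e_1,e_2\in\mathbb C^D$ span a totally null plane, and define
$$t=p^0,\qquad \sigma=\mathbf p\cdot e_1/t,\qquad \rho=t\,\mathbf u\cdot e_1-u^0\,\mathbf p\cdot e_1,$$
$$\omega=(\mathbf p\cdot e_1)(\mathbf u\cdot e_2)-(\mathbf p\cdot e_2)(\mathbf u\cdot e_1).$$
The operator $u\cdot\partial_p$ sends $t$ to $u^0$ and $\sigma$ to $\rho/t^2$, and it annihilates $\rho$ and $\omega$. For $0\le j\le s-m$, let
$$\Psi_j=t^{\Delta-d-s+j}\,\sigma^{\ell-s+j}\,(u^0)^j\,\rho^{s-m-j}\,\omega^m .$$
For $j<s-m$,
$$u\cdot\partial_p\big(t^2\sigma\,\Psi_j/\rho\big)=(\ell-s+j+1)\Psi_j+(\Delta-d-s+j+2)\Psi_{j+1}.$$
Iterating, with $i=s-1-j$, we find
$$[\Psi_0]=\prod_{i=m}^{s-1}\frac{d-\Delta+i-1}{\ell-i}\ [\Psi_{s-m}]. \tag{B.1}$$

The tensor $\Psi_0$ is unchanged when a multiple of $p$ is added to $u$. Hence $[\Psi_0]=\int_{S^d}f_\Delta\cdot\psi$, where, for $\mathbf u$ tangent to the sphere,
$$\psi=(\mathbf n\cdot e_1)^{\ell-s}(\mathbf u\cdot e_1)^{s-m}\,\omega^m\big|_{\mathbf p=\mathbf n}.$$
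This is a highest-weight vector of weight $(\ell,m)$. As $e_1,e_2$ vary, the traceless parts of these tensors span $[\ell,m]$.

The components of $\Psi_{s-m}$ are $t^{\Delta-d}$ times homogeneous polynomials of degree $\ell$ in $\mathbf n\cdot e_1$ and $\mathbf n\cdot e_2$. Such polynomials are spherical harmonics $Y_\ell$. So $[\Psi_{s-m}]/\Gamma(\ell+\Delta)$ is a sum of components of $T$, integrated against boundary values of
$$\Phi_\Delta(\zeta)=\frac{\Gamma(\Delta)}{\Gamma(\ell+\Delta)}\int_{S^d}(i\xi\cdot\zeta)^{-\Delta}\,Y_\ell(\mathbf n)\,d\mathbf n .$$

Restrict $\Phi_\Delta$ to the hyperbolic space $\zeta=i(\cosh r,\ \mathbf e\sinh r)$. There it is a regular eigenfunction of the Laplacian, with eigenvalue $\Delta(\Delta-d)$ and angular dependence $Y_\ell$. Its leading term at the origin is
$$\frac{r^\ell}{\ell!}\int_{S^d}(\mathbf n\cdot\mathbf e)^\ell\, Y_\ell(\mathbf n)\,d\mathbf n,$$
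which does not depend on $\Delta$. The regular radial solution is unique, so $\Phi_\Delta=\Phi_{d-\Delta}$ there. By analyticity the equality holds throughout the tube.

Thus $[\Psi_{s-m}]/\Gamma(\ell+\Delta)$ is invariant under $\Delta\to d-\Delta$. Comparing (B.1) at $\Delta=\Delta_q$ and at $\Delta=2-q$ gives (4.9).

## Appendix C. Invariant solutions of the field equation

We construct four independent invariant solutions that vanish on admissible sources. We then show that the space of all invariant solutions has dimension at most four.

Let $\mathcal N=\prod_{j=0}^{s-1}\mathsf R(c_j)$. Since $\mathsf R(c_0)$ vanishes on scalars, the argument for (2.8) shows that $\mathcal NJ'$ is TT for every source $J'$. By (2.5), the factor $j=q-1$ annihilates all solutions. Hence $\mathcal V_0=\mathcal N'[A^sw_q]$ solves (2.4) in $x$, and for admissible $J$,
$$\mathcal V_0(J,J')=\langle\mathcal DJ,\,w_q*\mathcal NJ'\rangle=\langle\mathcal N(w_q*\mathcal DJ),\,J'\rangle=0 .$$

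On null covectors, (A.2) shows that the principal symbol of $\mathcal N$ is a nonzero multiple of that of $\mathsf G^s\mathrm{div}^s$. The leading singularity of $\mathcal V_0$ on the light cone is therefore a nonzero multiple of $B^sw_q^{(2s)}$. So $\mathcal V_0$, its complex conjugate, and their images under $x'\to-x'$ have nonempty, disjoint wave front sets. These four kernels are linearly independent.

Now let $\mathcal V$ be any invariant solution. Fix $x'$, and regard $\mathcal V$ as a distribution in $x$, covariant under the stabilizer of $x'$.

*The region $-1<Z<1$.* Let $\mathcal K_j$ be the TT tensor of rank $j$ obtained by contracting $s-j$ indices of $\mathcal V$ at $x$ with the constant vector $x'$. Covariance gives $\mathcal K_0=\mu(Z)y^s$. By (3.1), $\mu$ obeys an ordinary differential equation of second order.

Suppose that $\mathcal K_{j-1}=0$ for some $j\ge1$. Then $\mathcal K_j$ is tangent to the level sets of $Z$ and is TT on each of them. These level sets are $d$-dimensional dS spaces. By covariance, $\mathcal K_j$ is a function of $Z$ times the $j$-fold traceless gradient of $y^s$ along the level set.

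That gradient has nonzero divergence. On a sphere this follows by integration by parts, and the statement is algebraic, so it also holds in Lorentzian signature. Hence $\mathcal K_j=0$. By induction, $\mu$ determines $\mathcal V$ in this region, which accounts for at most two dimensions.

*Solutions vanishing in that region.* Such a solution is the sum of one supported in $Z\ge1$ and one supported in $Z\le-1$. The antipodal map exchanges the two kinds, so we consider the first.

Its Cauchy data are concentrated at $x'$. It therefore equals $(G_{\rm ret}-G_{\rm adv})S$, with $S$ supported at $x'$. Here $S$ is unique up to the wave operator applied to a distribution with the same support.

Choose $S$ of least order. Its principal symbol on null covectors $k$ is nonzero and Lorentz covariant. It is thus a multiple of $A^{s-i}(k\cdot u)^i(k\cdot u')^i$ for some $0\le i\le s$. Since $\mathrm{div}\,\mathcal V=0$, this symbol must be transverse to $k$.

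On traceless parts, contraction with $k$ is proportional to $(D+2s-4)\,k\cdot\partial_u-(k\cdot u)\,\partial_u^2$. This produces the factor $(s-i)(D+2s-4-2i)$, which vanishes only for $i=s$. Any two such solutions therefore have a combination of lower order, and that combination must be zero.

The total dimension is at most $2+1+1=4$. This proves statement 4.

## Appendix D. Some details on equation (4.14)

Here $D=4$ and traces are retained. The linearized Einstein equation is
$$\mathcal Ek=-\nabla^2k+2k-2u^2\,\mathrm{tr}\,k+2(u\cdot\nabla)\,\mathrm{div}\,k-(u\cdot\nabla)^2\,\mathrm{tr}\,k=0 .$$
Its trace is $2\,\delta R$, where $\delta R=\mathrm{div}^2k-(\Box+3)\,\mathrm{tr}\,k$.

Applying $u'\cdot\nabla'$ to $fzA$, $fz^2y$ and $fy$ gives
$$fA^2+f'AB\simeq fu'^2z^2,\qquad f'B^2+2fAB\simeq Zfu'^2z^2,\qquad f'y^2\simeq Zfu'^2. \tag{D.1}$$
Put $v=1/(1-Z)$ and $L=\log(1-Z)$. Following the ansatz of [6], take
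$$k=wA^2+h\,u^2u'^2,\qquad w=v-L,\qquad h=Z^2L-2Z^2-\tfrac12v+1 .$$
Then $\Box w=3$, and $w$ equals $8\pi^2w_2$ up to a constant. So $k/8\pi^2$ agrees with $\mathcal W_{2,2}$ on TT sources.

*Field equation.* Let $\chi=Zw'+5w$. Up to multiples of $u^2$, (A.3) and (D.1) give
$$\begin{aligned}\mathcal Ek&=(6w-2\chi-3)A^2+(8w'-2\chi')AB+w''B^2-(w''+2h'')u'^2z^2\\&\simeq-(3+4w+Zw'+w''+2h'')\,u'^2z^2 .\end{aligned}$$
This vanishes, because $h''=2L-v^3-v^2-2v-1$.

For the trace, put $F=Z^2w'+5Zw-13ZL+16Z$. Then
$$\delta R=F'y^2-\big[Zw'+6w+3+3(\Box+4)h\big]u'^2 .$$
Direct substitution gives
$$ZF-Zw'-6w-3=(6-18Z^2)L-3v+15Z^2-5Z-6,$$
$$(\Box+4)h=(2-6Z^2)L-v+5Z^2-6Z-2 .$$
By the last relation in (D.1), $\delta R\simeq13Zu'^2\simeq0$. Thus $k$ maps conserved sources to solutions.

*Reduction to TT sources.* This reduction is also used in [9]; we include a proof. Let $J$ be conserved. By (A.1), $\int x^\alpha\,\mathrm{tr}\,J=0$. Hence $x^\alpha\,\mathrm{tr}\,J=\nabla_\mu V^{\mu\alpha}$ for some $V$ of compact support.

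Write $V^{\mu\alpha}=a^\mu x^\alpha-b^{\mu\nu}\nabla_\nu x^\alpha$. Comparing tangent and normal parts gives $a^\nu=\nabla_\mu b^{\mu\nu}$ and
$$\mathrm{tr}\,J=\mathrm{div}^2b+\mathrm{tr}\,b .$$
Only the symmetric part of $b$ contributes, and the right side is $\delta R$ evaluated on $b-\frac13g\,\mathrm{tr}\,b$.

So $J$ differs from a TT source by the linearized Einstein operator acting on a compactly supported tensor. Such a term represents the zero observable. It does not contribute to the Hermitian form defined by $k$, by the field equation just proved. Positivity and the canonical commutator now follow from (4.10) and (4.12).

*Removal of the logarithm.* The first relation in (D.1), with $f=L$ and $f=1$, gives
$$LA^2\simeq vAB+Lu'^2z^2,\qquad A^2\simeq u'^2z^2 .$$
The last relation, with the two points exchanged and with $f=ZL-Z$ and $f=Z$, gives, up to gradients at $x$,
$$(L-v)z^2\simeq(Z^2L-Z^2)u^2,\qquad z^2\simeq Z^2u^2 .$$
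Between conserved sources, therefore,
$$k\simeq(v-1)A^2-vAB-vu'^2z^2+\big(1-\tfrac12v\big)u^2u'^2 .$$
Dividing by $8\pi^2$ gives (4.14).
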